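\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Informal Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lab}{\mathcal{L}}

\title{A One-Third Barrier for Subadditive Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who serves fractionally subadditive buyers one at a time can secure half of the optimum welfare by balancing profit against surplus. For subadditive buyers, the best possible fraction is known only to lie between $1/4$ and about $0.444$. When the buyers are identically distributed, even $1/2$ has not been ruled out. We prove that no online algorithm can guarantee more than $1/3$ of the expected optimum. The bound holds for independent and identically distributed buyers with values in $\{0,1,2,3\}$, and for sellers with unlimited computational power. Our main contribution is a framework that compares different executions of an online algorithm. We first show that beating $1/3$ requires the bundles desired by a constant fraction of the buyers to be split between two executions of the algorithm. We then show, by an entropy argument, that no online algorithm can sustain such a split.
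\end{abstract}

\section{Introduction}

Much of what is known about selling goods to a sequence of buyers rests on one accounting device. The seller prices a good so that its welfare is divided into two equal parts, profit and surplus. If the good sells out, the first part is collected. If it does not, the good was available to everyone, and the second part is collected. Sekar~\cite{sekar} calls this \emph{profit-surplus equivalence} and, building on~\cite{dobzinski,fgl}, uses it to obtain half of the optimum welfare for fractionally subadditive (XoS) buyers under arbitrary convex production costs. The factor $1/2$ is optimal already for one good.

For subadditive buyers, the value of a bundle cannot be divided among its goods. A division into two equal parts nevertheless survives at the level of bundles: if two identically distributed random bundles together cover $S$, then each has expected value at least $v(S)/2$. This is how Feige~\cite{feige} obtains half of the optimum offline. Online, Correa and Cristi~\cite{cc} proved the first constant guarantee, $1/6$. Kroll, MacRury, Reiffenh\"auser and Sundaram~\cite{kmrs} recently raised it to $1/4$, and they single out the optimal ratio as the main open question. The best upper bound is about $0.444211$, announced by Cristi and Zhang~\cite{cz}. For identically distributed buyers the best upper bound is $1/2$~\cite{kmrs}, which leaves open whether Feige's factor can be matched online.

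\begin{quote}
\emph{Can an online seller obtain half of the optimum welfare from i.i.d.\ subadditive buyers? Can the two-way split be carried out online for even a small constant fraction of them?}
\end{quote}

We answer both questions in the negative, and lower the upper bound to $1/3$ in both the i.i.d.\ and the general model. We do not determine the optimal ratio. In both models it now lies in $[1/4,1/3]$.

\medskip
\noindent\textbf{Market Model} A seller has one copy of each good in a finite set $\I$. There are $N$ buyers, whose subadditive valuations are drawn independently from known distributions. Each buyer reveals her valuation on arrival and irrevocably receives some of the remaining goods. The benchmark is a prophet who sees all valuations before allocating.

\subsubsection*{Challenges: Arguing against Every Way of Splitting}
Since any two bundles that cover $S$ are together worth at least $v(S)$, a hard instance must prevent an algorithm from handing out complementary bundles in two different executions. These executions need not be independent. An algorithm may simulate one of them before the other begins, as the algorithms of~\cite{cc,kmrs,mnpsss} do. With i.i.d.\ buyers, it may also pair an early buyer in one execution with a late buyer in the other. We therefore need an argument that assumes nothing about how the two executions are correlated.

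\subsection{Summary of Contributions}

\subsubsection*{Central Result: An Upper Bound of $1/3$ for I.I.D.\ Buyers}

\begin{informal}
There are markets with i.i.d.\ subadditive buyers in which the prophet almost always gives every buyer value $3$, while every online algorithm gives value at most $1$ to all but a vanishing fraction of the buyers.
\end{informal}

\noindent\textbf{(What does this change?)} For XoS buyers the optimal ratio is $1/2$ in general~\cite{fgl}, and $1-1/e$ is achievable in the i.i.d.\ case~\cite{ehks}. For subadditive buyers, our result removes more than half of the interval in which the optimal ratio could lie, and two thirds of it in the i.i.d.\ case. It also shows that the factor $1/2$ is lost through irrevocability alone: the instance has no rare buyer of very high value.

\subsubsection*{Technique: A Chain of Executions}

The result follows from a structural statement that does not mention valuations.

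\begin{informal}
Suppose that the bundle desired by each buyer cannot be predicted before she arrives. Then only a vanishing fraction of the sales of an online algorithm can be paired up, across executions, so that each pair covers the desired bundle.
\end{informal}

Our argument resembles profit-surplus equivalence in two ingredients: two equal accounts, one of which is credited whether or not a good is sold, and the independence of an arriving buyer from earlier sales. Here they yield a contradiction. We link many executions into a chain, with neighbors holding complementary bundles, and follow one good that is desired at every link. If it is unsold at the first link, it must be sold at the last. The two ends are symmetric, so each sells it with probability at least about $1/2$. On the other hand, independence hides about half of the links from the last execution. This causes so much information to be lost along the chain that the last execution cannot pick out the buyer to whom it must sell.

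\subsubsection*{Extensions: Other Arrival Models}
Since the buyers are i.i.d., the bound also applies to random arrival orders, to orders chosen by the seller, and to the secretary model (Section~\ref{sec:general}).

\medskip
\noindent\textbf{Remark: Size of the Instance.} Our instances are finite, but the number of goods is very large compared with the number of buyers. The valuations come from the minimax theorem and have no closed form.

\subsection{Related Work}

Static item prices give an $\Omega(1/\log\log|\I|)$ fraction of the optimum for subadditive buyers~\cite{dkl}. The constant guarantee of~\cite{cc} was made efficient by MacRury et al.~\cite{mnpsss}, who isolate the two-way split in Feige's rounding under the name \emph{symmetric covering}. The guarantee of $1/4$ in~\cite{kmrs} composes two such splits.

The closest results are the upper bounds in~\cite{cz,kmrs}. Cristi and Zhang give a four-buyer instance with ratio slightly below $1/2$, and announce the bound $0.444211$ together with a formal proof. Kroll et al.\ prove bounds of about $0.460$ in general and $1/2$ for i.i.d.\ buyers. The four-buyer instance and the $0.460$ instance both use XoS buyers followed by one rare subadditive buyer.

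Several of our ingredients are borrowed. Our set of goods, and the way the prophet coordinates the buyers, follow the common-partition construction used in~\cite{cz,kmrs}. Kroll et al.\ credit it to Esfandiari and Hajiaghayi and trace it to~\cite{feige98,dns}. Valuations defined by minimum covers appear in~\cite{kmrs}, and are a standard source of subadditive examples. Passing by duality between valuations and valuation-free rounding rules is in the spirit of~\cite{ls}. Gluing executions along shared requests is inspired by Feige's guiding graph~\cite{feige}. Telescoping an entropy to find a step at which little is forgotten is familiar from the study of random walks~\cite{kv}, and Lemma~\ref{lem:hide} is a standard second-moment calculation for planted distributions. The new part is the impossibility of online splits (Theorem~\ref{thm:nosplit}) and the chain argument that proves it.

\section{Model and Preliminaries}

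All valuations $v:2^{\I}\to\mathbb{R}_{\ge0}$ are monotone with $v(\emptyset)=0$. A valuation is \emph{subadditive} if $v(A\cup B)\le v(A)+v(B)$ for all $A,B$. Buyers arrive at times $t\in[N]=\{1,\dots,N\}$. An online algorithm $Alg$ gives buyer $t$ a bundle $A_t$, disjoint from the earlier bundles, that depends only on $v_1,\dots,v_t$ and on its own random coins. Its social welfare is $SW(Alg)=\sum_t v_t(A_t)$, and $SW(OPT)$ is the maximum welfare in hindsight.

\subsubsection*{Goods and Labels}
For an integer $K$, the set of goods is $\I=[N]^K$. A \emph{label} is a pair $\ell=(k,r)\in\Lab=[K]\times[N]$, and $k$ is its \emph{column}. The label stands for the bundle
\[
S_\ell=\{x\in\I: x_k=r\}.
\]
The $N$ bundles of a column partition $\I$. To \emph{plant} $\ell=(k,r)$ in a good $x$ is to overwrite $x_k$ by $r$. We write $x[\ell]$ for the result, and $x[\ell,\ell',\dots]$ for the result of planting a list of labels in order. If the columns are distinct, the order is irrelevant and the result lies in all the corresponding bundles. Densities of random goods are always taken with respect to the uniform distribution $\nu$ on $\I$.

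\subsubsection*{Executions and Splits}
A \emph{sale} is a pair $z=(\ell,T)$ with $T\subseteq S_\ell$. An \emph{execution} $\omega$ is a sequence of $N$ sales $z_t(\omega)=(\ell_t(\omega),T_t(\omega))$ whose bundles $T_t(\omega)$ are pairwise disjoint. Two sales, possibly equal, are \emph{complementary} if they have the same label $\ell$ and the union of their bundles is $S_\ell$.

\begin{description}
\item[Unpredictable processes] A distribution $P$ over executions is \emph{$\delta$-unpredictable} if, for every $t$ and $\ell$, the probability that $\ell_t=\ell$ given the first $t-1$ sales is always at most $\delta$. We let $w_P(z)=\sum_t P(z_t=z)$.
\item[Splits] A \emph{split} of $P$ is a symmetric nonnegative matrix $\pi(z,z')$, supported on complementary pairs, whose row sums $\pi(z)=\sum_{z'}\pi(z,z')$ satisfy $\pi(z)\le w_P(z)$. Its \emph{size} is $|\pi|=\sum_z\pi(z)\le N$.
\end{description}

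\section{The One-Third Bound for I.I.D.\ Buyers}\label{sec:main}

We first state the main result and the structural theorem behind it.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1/3]$ and all sufficiently large $N$, there are a finite set of goods and a distribution over subadditive valuations with values in $\{0,1,2,3\}$ such that the following hold for $N$ i.i.d.\ buyers.
\begin{enumerate}
\item With probability at least $1-\epsilon/2$, some allocation gives every buyer value $3$.
\item Under every online algorithm, the expected number of buyers who receive value at least $2$ is at most $\epsilon N$.
\end{enumerate}
Consequently, every online algorithm has $\E[SW(Alg)]\le(\frac13+\epsilon)\,\E[SW(OPT)]$.
\end{theorem}

\begin{theorem}\label{thm:nosplit}
For every $\gamma\in(0,1)$ and all sufficiently large $N$, there is $\delta\in(0,1)$ such that, for every $K$, every split of every $\delta$-unpredictable process has size less than $\gamma N$.
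\end{theorem}

The framework has three parts. Part 1 derives Theorem~\ref{thm:main} from Theorem~\ref{thm:nosplit}. Part 2 shows that a large split forces a certain good to be sold to a certain buyer. Part 3 shows that this good says little about who that buyer is. We then combine Parts 2 and 3 to prove Theorem~\ref{thm:nosplit}.

\subsubsection*{Framework -- Part 1: From Small Splits to Hard Valuations}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:nosplit}]
Let $\gamma=\epsilon/2$, and take $N$ and $\delta$ from Theorem~\ref{thm:nosplit}. Choose $K$ so large that
\begin{equation}\label{eq:K}
\frac1{KN}\le\frac\delta2\qquad\text{and}\qquad\bigl(1-(\delta/2)^N\bigr)^K\le\gamma .
\end{equation}

\emph{Prices.} Call a function $p$ from sales to $[0,1]$ a \emph{covering price} if $p(z)+p(z')\ge1$ for all complementary $z,z'$. Fix a $\delta$-unpredictable $P$ and a split $\pi$ of maximum size. Set $p(z)=1$ if $\pi(z)=w_P(z)$, and $p(z)=0$ otherwise. If two complementary sales both had price $0$, we could increase $\pi(z,z')=\pi(z',z)$ slightly. Hence $p$ is a covering price, and $\sum_z w_P(z)p(z)\le|\pi|<\gamma N$.

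The covering prices form a nonempty polytope. So do the $\delta$-unpredictable processes: the constraints have the linear form $P(\text{prefix},\,\ell_t=\ell)\le\delta P(\text{prefix})$, and independent uniform labels with empty bundles satisfy them. The sum above is bilinear in $P$ and $p$. By the minimax theorem, there is a single covering price $p$ such that
\begin{equation}\label{eq:minimax}
\sum_z w_P(z)\,p(z)\le\gamma N\qquad\text{for every $\delta$-unpredictable }P .
\end{equation}

\emph{Valuations.} Call $T\subseteq S_\ell$ \emph{cheap for $\ell$} if $p(\ell,T)<1/2$. Let $v_\ell(A)$ be the least number of sets cheap for $\ell$ whose union contains $A\cap S_\ell$, if this number is at most $2$. Otherwise let $v_\ell(A)=3$. As a covering number truncated at $3$, the function $v_\ell$ is monotone and subadditive, and $v_\ell(\emptyset)=0$. Since $p$ is a covering price, $S_\ell$ is not covered by one or two cheap sets. Thus $v_\ell(S_\ell)=3$.

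A buyer draws a set $L\subseteq\Lab$ by including each label independently with probability $\delta/2$ and then adding one uniformly random label. Her valuation is $\max_{\ell\in L}v_\ell$, which is again monotone and subadditive. By~\eqref{eq:K}, every label lies in $L$ with probability at most $\delta$. Let $L_t$ be the set drawn by buyer $t$.

\emph{The prophet.} By~\eqref{eq:K}, with probability at least $1-\gamma$ there is a column $k$ such that $(k,t)\in L_t$ for all $t$. The bundles $S_{(k,t)}$ are disjoint and give every buyer value $3$.

\emph{Online algorithms.} We may let the algorithm see $L_t$ at time $t$. Let $\ell_t\in L_t$ maximize $v_\ell(A_t)$, with ties broken in a fixed order, and let $T_t=A_t\cap S_{\ell_t}$. The first $t-1$ sales are independent of $L_t$, so the resulting execution is $\delta$-unpredictable. If buyer $t$ has value at least $2$, then $T_t$ is not cheap, so $p(\ell_t,T_t)\ge1/2$. By~\eqref{eq:minimax}, the expected number of such buyers is at most $2\gamma N=\epsilon N$. Finally,
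\[
\frac{\E[SW(Alg)]}{\E[SW(OPT)]}\le\frac{1+2\epsilon}{3(1-\epsilon/2)}\le\frac13+\epsilon . \qedhere
\]
\end{proof}

\subsubsection*{Framework -- Part 2: Sold at One End or Sold at the Other}

We turn to Theorem~\ref{thm:nosplit}. Fix $\gamma$ and set
\[
C=\ln(2/\gamma)+8,\qquad R=\lceil10e^{200C}\rceil,\qquad H=\lceil R\ln N\rceil,\qquad q=H+2R,\qquad\delta=N^{-3q}.
\]
Thus $C$ and $R$ are constants, while $H$ and $q$ are $\Theta(\ln N)$. Suppose, for a contradiction, that a $\delta$-unpredictable process $P$ has a split $\pi$ with $|\pi|\ge\gamma N$, and write $w=w_P$. Below, $o(1)$ refers to $N\to\infty$ with $\gamma$ fixed. It is uniform in $K$, $P$, $\pi$ and the chain length $m\le H$.

\medskip
\noindent\textbf{Marked executions.} Let $a(z)=\pi(z)/w(z)\in[0,1]$, with $a(z)=0$ if $w(z)=0$. Define
\[
d(\omega)=\sum_t a(z_t(\omega))\le N,\qquad\mu(\omega,t)=\frac{P(\omega)\,a(z_t(\omega))}{|\pi|}.
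\]
Then $\mu$ is a probability distribution over executions with one marked time. Its marginal is $\mu(\omega)=P(\omega)d(\omega)/|\pi|$, and the law of the mark given $\omega$ is $\rho_\omega(t)=a(z_t(\omega))/d(\omega)$. Hence
\begin{equation}\label{eq:mu}
\mu(\omega)\le\frac{P(\omega)}\gamma,\qquad\rho_\omega(t)\le\frac1{d(\omega)},\qquad\E_\mu\Bigl[\frac1{d(\omega)}\Bigr]\le\frac1{\gamma N}.
\end{equation}

To \emph{cross} from $(\omega,t)$, let $z=z_t(\omega)$ and draw $z'$ with probability $\pi(z,z')/\pi(z)$. Then draw $(\omega',t')$ with probability $P(\omega')\one[z_{t'}(\omega')=z']/w(z')$. If $(\omega,t)\sim\mu$, the joint law of the two marked executions is
\begin{equation}\label{eq:cross}
\frac{P(\omega)P(\omega')\,\pi(z,z')}{|\pi|\,w(z)\,w(z')},\qquad z=z_t(\omega),\quad z'=z_{t'}(\omega').
\end{equation}
This expression is symmetric. In particular, crossing preserves $\mu$.

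\medskip
\noindent\textbf{The chain.} Draw $(\omega_0,t_0)\sim\mu$. For $i=1,2,\dots$, cross from $(\omega_{i-1},t_{i-1})$ to obtain $(\omega_i,s_i)$, and then draw $t_i$ afresh from $\rho_{\omega_i}$. The chain enters $\omega_i$ at time $s_i$ and leaves it at time $t_i$. Both $(\omega_i,s_i)$ and $(\omega_i,t_i)$ have law $\mu$. The $i$-th \emph{link} is the label
\[
\lambda_i=\ell_{t_{i-1}}(\omega_{i-1})=\ell_{s_i}(\omega_i).
\]
For each $i\ge0$, also draw $R-1$ \emph{decoy times} independently from $\rho_{\omega_i}$, and let $D_i$ be the list of labels of $\omega_i$ at these times. The \emph{tail} of $\omega_i$ is the list of labels $\ell_s(\omega_i)$ with $s>t_i$. The following properties are proved in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
Let $1\le m\le H$.
\begin{enumerate}
\item The sequence $(D_0,\omega_0,t_0,s_1,\omega_1,t_1,\dots,s_m,\omega_m,D_m)$ has the same law as its reversal.
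\item For $1\le i<m$ and every label $\ell$, we have $\Pr[\ell\text{ is in the tail of }\omega_i\mid\omega_m,s_m]\le N\delta$.
\item With probability at least $1-(NH)^2\delta$, no label occurs twice in the concatenated tails of $\omega_1,\dots,\omega_H$.
\item Let $\mathcal{E}_m$ be the event that the entries of the list $D_0,\lambda_1,\dots,\lambda_m,D_m$ have distinct columns. Then $\Pr[\mathcal{E}_m]=1-o(1)$.
\end{enumerate}
\end{lemma}

Let $J$ be a uniformly random good, independent of everything above. The next lemma resembles profit-surplus equivalence, with the two ends of the chain as the two accounts.

\begin{lemma}\label{lem:ends}
For $1\le m\le H$, the good $X=J[D_0,\lambda_1,\dots,\lambda_m,D_m]$ lies in $T_{s_m}(\omega_m)$ with probability at least $1/2-o(1)$.
\end{lemma}

\begin{proof}
Assume $\mathcal{E}_m$. Then $X\in S_{\lambda_i}=T_{t_{i-1}}(\omega_{i-1})\cup T_{s_i}(\omega_i)$ for $1\le i\le m$. Also $s_i\ne t_i$ for $1\le i<m$, since $\lambda_i\ne\lambda_{i+1}$. If $X\notin T_{t_0}(\omega_0)$, then $X\in T_{s_1}(\omega_1)$. The bundles of an execution are disjoint, so $X\notin T_{t_1}(\omega_1)$, and hence $X\in T_{s_2}(\omega_2)$. Continuing in this way gives $X\in T_{s_m}(\omega_m)$.

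The events $\mathcal{E}_m\cap\{X\in T_{t_0}(\omega_0)\}$ and $\mathcal{E}_m\cap\{X\in T_{s_m}(\omega_m)\}$ therefore cover $\mathcal{E}_m$. On $\mathcal{E}_m$ the order of planting is irrelevant, so reversal exchanges the two events. Each thus has probability at least $\Pr[\mathcal{E}_m]/2$.
\end{proof}

We now use the fact that the process is online. Call the link $\lambda_i$ \emph{hidden} if $s_i>t_i$, and let $b_i=\one[s_i>t_i]$. A hidden link lies in the tail of $\omega_i$, so later executions of the chain cannot predict it. Define a sequence of goods in which the hidden links are not planted:
\[
Y_1=J[D_0],\qquad Y_{i+1}=\begin{cases}Y_i&\text{if }b_i=1,\\ Y_i[\lambda_i]&\text{if }b_i=0.\end{cases}
\]

\begin{lemma}\label{lem:forced}
For $1\le m\le H$, we have $\Pr\bigl[Y_m[\lambda_m,D_m]\in T_{s_m}(\omega_m)\bigr]\ge1/2-o(1)$.
\end{lemma}

\begin{proof}
Let $\widetilde Y=J[D_0,\lambda_1,\dots,\lambda_{m-1}]$. On $\mathcal{E}_m$, let $V$ be the set of hidden links among $\lambda_1,\dots,\lambda_{m-1}$, and let $U$ consist of the others together with $D_0$. Outside $\mathcal{E}_m$, let $U=V=\emptyset$. On $\mathcal{E}_m$ we have $Y_m=J[U]$ and $\widetilde Y=J[U\cup V]$.

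By Lemma~\ref{lem:chain}(2), $\Pr[\ell\in V\mid\omega_m,s_m]\le HN\delta$ for every $\ell$. By Lemma~\ref{lem:hide}, the total variation distance between $(\omega_m,s_m,Y_m)$ and $(\omega_m,s_m,\widetilde Y)$ is at most
\[
2\bigl(1-\Pr[\mathcal{E}_m]\bigr)+N^q\sqrt{qN^2H\delta}=o(1).
\]
Given $\omega_m$, the list $D_m$ is independent of both triples, so appending it does not increase the distance. Since $X=\widetilde Y[\lambda_m,D_m]$ and $\lambda_m=\ell_{s_m}(\omega_m)$, the claim follows from Lemma~\ref{lem:ends}.
\end{proof}

\subsubsection*{Framework -- Part 3: Accounting for Information}

We next find an $m$ for which $Y_m$ reveals little about the entry time $s_m$, even to an observer who knows all of $\omega_m$. Let $f_i(\omega,s,\cdot)$ be the density of $Y_i$ given $(\omega_i,s_i)=(\omega,s)$. Let $g_i(\omega,\cdot)=\sum_s\rho_\omega(s)f_i(\omega,s,\cdot)$ be its density given only $\omega_i=\omega$. Define
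\[
\Phi_i=\E\ln f_i(\omega_i,s_i,Y_i),\qquad\Delta_i=\ln\frac{f_i(\omega_i,s_i,Y_i)}{g_i(\omega_i,Y_i)}.
\]
Here $\Phi_i\ge0$ is the relative entropy of the law of $(\omega_i,s_i,Y_i)$ with respect to $\mu\otimes\nu$. The random variable $\Delta_i$ measures how strongly the good points to the entry time. Finally, let
\[
Q_\omega(s)=\sum_{t\le s}\rho_\omega(t),\qquad W(\omega,y)=\sum_{s}Q_\omega(s)\,\one[y\in S_{\ell_s(\omega)}],\qquad W_i=W(\omega_i,Y_i[\lambda_i]).
\]
Since $Q_{\omega_i}$ is the distribution function of $s_i$ given $\omega_i$,
\begin{equation}\label{eq:quantile}
\Pr[Q_{\omega_i}(s_i)\le u]\le u\qquad\text{for all }u\in[0,1].
\end{equation}

The next two lemmas show that a hidden link loses the information $\Delta_i$, whereas a planted link adds only a constant amount on average.

\begin{lemma}\label{lem:ledger}
For every $i\ge1$,
\[
\Phi_{i+1}+\E[b_i\Delta_i]\le\Phi_i+\ln(2/\gamma)+1+\E[W_i].
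\]
\end{lemma}

\begin{proof}
Let $\bar f_i(\omega,s,y)$ be the average of $f_i(\omega,s,\cdot)$ over the $N$ goods that agree with $y$ outside the column of $\ell_s(\omega)$. It is again a density in $y$. Given $\omega_i$, the time $t_i$ is independent of $(s_i,Y_i)$. Hence the density of $Y_{i+1}$ given $(\omega_i,t_i)=(\omega,t)$ is
\[
h(\omega,t,y)=\varphi_*(y)+\sum_{s\le t}\varphi_s(y),
\]
where
\begin{align*}
\varphi_*(y)&=\sum_{s>t}\rho_\omega(s)f_i(\omega,s,y)\le g_i(\omega,y),\\
\varphi_s(y)&=N\rho_\omega(s)\,\one[y\in S_{\ell_s(\omega)}]\,\bar f_i(\omega,s,y).
\end{align*}
The term $\varphi_*$ accounts for the event $b_i=1$, and $\varphi_s$ for the event $s_i=s\le t$. Crossing preserves $\mu$ and does not look at the good, so the data processing inequality gives
\[
\Phi_{i+1}\le\E\ln h(\omega_i,t_i,Y_{i+1}).
\]

For each $(\omega,t)$, apply Lemma~\ref{lem:mix} with the weights
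\[
\beta_*(y)=\frac12,\qquad\beta_s(y)=\frac{Q_\omega(s)\,\one[y\in S_{\ell_s(\omega)}]}{2W(\omega,y)},
\]
reading $0/0$ as $0$. These weights sum to at most $1$. Planting $\lambda_i$ does not change the value of $\bar f_i(\omega_i,s_i,\cdot)$, so we obtain
\begin{align}
\Phi_{i+1}\le\ln2&+\E\bigl[b_i\ln g_i(\omega_i,Y_i)\bigr]+\E\bigl[(1-b_i)\ln\bar f_i(\omega_i,s_i,Y_i)\bigr]\notag\\
&+\E\Bigl[(1-b_i)\ln\frac{N\rho_{\omega_i}(s_i)\,W_i}{Q_{\omega_i}(s_i)}\Bigr].\label{eq:step}
\end{align}

Given $(\omega_i,s_i)$, the bit $b_i$ is independent of $Y_i$, and $\ln(\bar f_i/f_i)$ has nonpositive expectation by Jensen's inequality. We may therefore replace $\bar f_i$ by $f_i$ in~\eqref{eq:step}. The first two expectations then add up to $\Phi_i-\E[b_i\Delta_i]$.

By~\eqref{eq:mu} and $\ln W_i\le W_i$, the last logarithm in~\eqref{eq:step} is at most
\[
\ln\frac N{d(\omega_i)}+\ln\frac1{Q_{\omega_i}(s_i)}+W_i .
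\]
All three terms are nonnegative, so we may drop the factor $1-b_i$. The first has expectation at most $\ln(1/\gamma)$, by~\eqref{eq:mu} and Jensen's inequality. The second has expectation at most $1$, by~\eqref{eq:quantile}.
\end{proof}

A single $W_i$ may be large, because many planted labels can reappear in one execution. However, each label is charged only once over the whole chain.

\begin{lemma}\label{lem:W}
For large $N$, we have $\sum_{i=1}^H\E[W_i]\le5H$.
\end{lemma}

\begin{proof}
Given $(\omega_i,s_i,Y_i)$, the probability that $t_i\le s$ is $Q_{\omega_i}(s)$. Hence
\[
\E[W_i]=\E\,\bigl|\{s\ge t_i: Y_i[\lambda_i]\in S_{\ell_s(\omega_i)}\}\bigr|.
\]
The time $s=t_i$ contributes at most $1$ for each $i$. If a time $s>t_i$ is counted, then either $J\in S_{\ell_s(\omega_i)}$, or $\ell_s(\omega_i)$ is one of the labels $D_0,\lambda_1,\dots,\lambda_H$.

Since $J$ is uniform and independent of the chain, the first case contributes at most $N\cdot\frac1N=1$ in expectation for each $i$. The second case contributes at most $H+R$ in total over all $i$ if no label occurs twice in the tails, and at most $NH$ in any event. By Lemma~\ref{lem:chain}(3), the sum is at most $3H+R+(NH)^3\delta\le5H$.
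\end{proof}

\begin{lemma}\label{lem:quiet}
For large $N$, there is $m\in[H]$ such that $\Pr[\Delta_m>200C]\le1/5+o(1)$.
\end{lemma}

\begin{proof}
The good $Y_1$ is obtained by planting fewer than $R$ labels in $J$. Thus $f_1\le N^R$ and $\Phi_1\le H$. Summing Lemma~\ref{lem:ledger} over $i\in[H]$, and using Lemma~\ref{lem:W} and $\Phi_{H+1}\ge0$, we get
\[
\sum_{i=1}^H\E[b_i\Delta_i]\le H\bigl(\ln(2/\gamma)+7\bigr)=H(C-1).
\]
Choose $m$ with $\E[b_m\Delta_m]\le C-1$. Since $g_m$ is a density, $\E[e^{-\Delta_m}]\le1$, so the negative part of $\Delta_m$ has expectation at most $1$. Its positive part therefore satisfies $\E[b_m\Delta_m^+]\le C$.

Given $(\omega_m,s_m,Y_m)$, the probability that $b_m=1$ is $\theta=Q_{\omega_m}(s_m)-\rho_{\omega_m}(s_m)$. Hence $\E[\theta\Delta_m^+]\le C$, and Markov's inequality gives
\[
\Pr[\Delta_m>200C\text{ and }\theta\ge1/20]\le1/10 .
\]
If $\theta<1/20$, then $Q_{\omega_m}(s_m)\le1/10$ or $d(\omega_m)\le20$. By~\eqref{eq:quantile} and~\eqref{eq:mu}, this has probability at most $1/10+20/(\gamma N)$.
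\end{proof}

\subsubsection*{Final Step: Ruling Out a Large Split}

\begin{proof}[Proof of Theorem~\ref{thm:nosplit}]
Take $m$ from Lemma~\ref{lem:quiet}. Consider $\omega_m$, the good $Y_m$, and the $R$ times consisting of $s_m$ and the decoy times of $\omega_m$. Let $\mathcal{G}$ be the event that the labels at these times have distinct columns and that $Y_m[\lambda_m,D_m]\in T_{s_m}(\omega_m)$. By Lemmas~\ref{lem:forced} and~\ref{lem:chain}(4),
\[
\Pr[\mathcal{G}]\ge\tfrac12-o(1).
\]

Define a second law $\Pr^*$ for the same variables. Under it, $(\omega_m,Y_m)$ keeps its distribution, and all $R$ times are then drawn independently from $\rho_{\omega_m}$. The true law has likelihood ratio $f_m/g_m=e^{\Delta_m}$ with respect to $\Pr^*$.

Under $\Pr^*$, the $R$ times are exchangeable given $(\omega_m,Y_m)$. When their labels have distinct columns, the times are distinct and the planted good does not depend on their order. This good lies in at most one of the $R$ bundles sold at these times. Hence $\Pr^*[\mathcal{G}]\le1/R$, and
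\[
\Pr[\mathcal{G}]\le\Pr[\Delta_m>200C]+\frac{e^{200C}}R\le\frac3{10}+o(1).
\]
The two bounds on $\Pr[\mathcal{G}]$ contradict each other for large $N$.
\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Other Arrival Models}

The \emph{optimal ratio} of a model is the supremum of all $c$ for which an online algorithm can guarantee $\E[SW(Alg)]\ge c\,\E[SW(OPT)]$ on every instance. We use one outside result, and only for the lower bound below. By~\cite[Theorem~1.1]{kmrs}, for independent, finitely supported subadditive valuations, any fixed arrival order and any $\epsilon>0$, some online algorithm obtains at least a $1/4-\epsilon$ fraction of the ex-ante configuration LP, and hence of $\E[SW(OPT)]$.

\begin{corollary}
For subadditive buyers with finitely supported distributions and a fixed arrival order, the optimal ratio lies in $[1/4,1/3]$, both in general and for i.i.d.\ buyers. The upper bound of $1/3$ also holds when
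\begin{enumerate}
\item the buyers arrive in uniformly random order;
\item the seller adaptively chooses which buyer to approach next; or
\item the valuations are fixed but unknown, and the buyers arrive in uniformly random order.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement combines Theorem~\ref{thm:main} with the cited result. In the first two variants, on the instance of Theorem~\ref{thm:main}, the valuations listed in order of arrival are still i.i.d.\ and independent of the past. In the third, a guarantee for every fixed profile can be averaged over the i.i.d.\ profiles of that instance.
\end{proof}

Any sequential posted price mechanism is an online algorithm, so the bound also covers dynamic, personalized prices on bundles.

\subsection{Three-Way Splits and the Remaining Gap}

Part 1 applies equally to triples of sales that cover a bundle, if we call a set cheap when its price is below $1/3$ and truncate the valuations at $4$. An analogue of Theorem~\ref{thm:nosplit} for triples would therefore show that $1/4$ is optimal. Our proof does not give this. With three executions at each link, a good that is unsold in one of them may be sold in either of the other two, and Lemma~\ref{lem:ends} fails. Whether an online seller can sustain a three-way split remains open.

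\begin{thebibliography}{99}

\bibitem{cc} J.~Correa and A.~Cristi. A constant factor prophet inequality for online combinatorial auctions. In \emph{STOC}, 2023.

\bibitem{cz} A.~Cristi and J.~Zhang. The optimal competitive ratio for subadditive online combinatorial auctions is less than 1/2. arXiv:2611.24920, 2026.

\bibitem{dobzinski} S.~Dobzinski. Two randomized mechanisms for combinatorial auctions. In \emph{APPROX}, 2007.

\bibitem{dns} S.~Dobzinski, N.~Nisan, and M.~Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. \emph{Mathematics of Operations Research}, 35(1), 2010.

\bibitem{dkl} P.~D\"utting, T.~Kesselheim, and B.~Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. In \emph{FOCS}, 2020.

\bibitem{ehks} S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla. Prophet secretary for combinatorial auctions and matroids. In \emph{SODA}, 2018.

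\bibitem{feige98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4), 1998.

\bibitem{feige} U.~Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM Journal on Computing}, 39(1), 2009.

\bibitem{fgl} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem{kv} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Annals of Probability}, 11(3), 1983.

\bibitem{kmrs} T.~Kroll, C.~MacRury, R.~Reiffenh\"auser, and S.~M. Sundaram. An efficient 1/4-competitive prophet inequality for subadditive combinatorial allocations. arXiv:2612.11643, 2026.

\bibitem{ls} E.~Lee and S.~Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. In \emph{ESA}, 2018.

\bibitem{mnpsss} C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla, S.~M. Sundaram, and C.~Swamy. Efficient algorithms for online subadditive combinatorial allocations. arXiv:2610.09050, 2026.

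\bibitem{sekar} S.~Sekar. Posted pricing sans discrimination. arXiv preprint, September 2016.

\end{thebibliography}

\appendix

\section{Additional Lemmas}

\begin{lemma}\label{lem:hide}
Let $Z$ be a finitely valued random variable. Let $U,V$ be disjoint random sets of labels such that $U\cup V$ has at most $q$ labels, all in distinct columns. Suppose that $\Pr[\ell\in V\mid Z]\le\eta$ for every label $\ell$. If $J\sim\nu$ is independent of $(Z,U,V)$, then the total variation distance between $(Z,J[U])$ and $(Z,J[U\cup V])$ is at most $N^q\sqrt{qN\eta}$.
\end{lemma}

\begin{proof}
Condition on $Z$. For a fixed set $U$, the density of $J[U]$ is $\chi_U(x)=\prod_{\ell\in U}N\,\one[x\in S_\ell]$. The difference of the two densities is therefore $\psi(x)=\E_{U,V}[\chi_U(x)(\chi_V(x)-1)]$. If $(U',V')$ is an independent copy of $(U,V)$, then
\[
\E_\nu[\psi^2]=\E_{U,V,U',V'}\,\E_\nu\bigl[\chi_U(\chi_V-1)\,\chi_{U'}(\chi_{V'}-1)\bigr].
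\]
If $V$ shares no column with $U'\cup V'$, then under $\nu$ the factor $\chi_V-1$ has mean zero and is independent of the other factors. The inner expectation then vanishes. In any case it is at most $N^{2q}$. The columns of $U'\cup V'$ contain at most $qN$ labels, so $V$ shares a column with $U'\cup V'$ with probability at most $qN\eta$. Thus $\E_\nu|\psi|\le(\E_\nu[\psi^2])^{1/2}\le N^q\sqrt{qN\eta}$. Averaging over $Z$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $\sigma$ be a random index from a finite set and $Y$ a random good, with $\Pr[\sigma=j,\,Y=y]=\varphi_j(y)\nu(y)$. Let $h=\sum_j\varphi_j$. Let $\beta_j(y)\ge0$ satisfy $\sum_j\beta_j(y)\le1$, with $\beta_j(y)>0$ whenever $\varphi_j(y)>0$. Then
\[
\E\ln h(Y)\le\E\ln\frac{\varphi_\sigma(Y)}{\beta_\sigma(Y)}.
\]
\end{lemma}

\begin{proof}
We have $\E[h(Y)\beta_\sigma(Y)/\varphi_\sigma(Y)]\le\sum_y\nu(y)h(y)\sum_j\beta_j(y)\le1$. Now apply Jensen's inequality to the logarithm.
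\end{proof}

\section{Proofs from Section~\ref{sec:main}}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
(1) Recall that $\rho_\omega(t)/\mu(\omega,t)=1/\mu(\omega)$. The probability of a sequence $(\omega_0,t_0,s_1,\dots,s_m,\omega_m)$ is therefore the product of the $m$ symmetric factors~\eqref{eq:cross}, one for each crossing, divided by $\prod_{i=1}^{m-1}\mu(\omega_i)$. This is invariant under reversal. The decoys at the two ends are drawn by the same rule.

(2) By (1), we may generate the chain backwards. We draw $(\omega_m,s_m)\sim\mu$, cross to $(\omega_{m-1},t_{m-1})$, draw $s_{m-1}\sim\rho_{\omega_{m-1}}$, and so on. The crossing that produces $(\omega_i,t_i)$ reweights $P$ only through the sale at time $t_i$. Hence, given everything generated earlier, the time $t_i$ and the first $t_i$ sales of $\omega_i$, the remaining sales follow their conditional law under $P$. Reveal them one at a time. Each label in the tail then equals any prescribed label with conditional probability at most $\delta$. A union bound over at most $N$ times gives the claim.

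(3) Generate the chain backwards from $(\omega_{H+1},s_{H+1})$, as in (2); the argument in (1) holds for any length. The tails contain at most $NH$ labels in total. Each of them, when revealed, repeats an earlier one with probability at most $NH\delta$.

(4) Under $P$, the label at time $t$ falls in the column of an earlier label with probability at most $N^2\delta$. By~\eqref{eq:mu}, an execution drawn from $\mu$ therefore repeats a column with probability at most $N^3\delta/\gamma$.

Now generate the chain forwards, producing the labels in the order $D_0,\lambda_1,\dots,\lambda_m,D_m$. There are at most $q$ of them. Each has the form $\ell_u(\omega_i)$, where $u$ is drawn afresh from $\rho_{\omega_i}$ after $\omega_i$ and all earlier labels of the list are known. If $\omega_i$ repeats no column, at most $q$ values of $u$ lead to a column already in the list. These values have total probability at most $q/d(\omega_i)$. By~\eqref{eq:mu} and a union bound,
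\[
1-\Pr[\mathcal{E}_m]\le q\Bigl(\frac q{\gamma N}+\frac{N^3\delta}\gamma\Bigr)=o(1).\qedhere
\]
\end{proof}

\end{document}
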